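\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{\bf Lines in the plane with the $L_1$ metric:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the Euclidean plane, $n$ points that do not lie on one line determine at least $n$ lines. A question of Chen and Chv\'atal is whether this remains true in every finite metric space, when lines are defined by betweenness. For the plane with the $L_1$ metric, Kantor proved the lower bound $\lceil n/2\rceil$.

We give a short, self-contained proof of Kantor's theorem: every point chooses a line by an explicit rule, and no line is chosen more than twice.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
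\section{Lines in finite metric spaces}

Unless they all lie on one line, $n$ points in the Euclidean plane determine at least $n$ lines. This classical fact is contained in a theorem of de Bruijn and Erd\H{o}s~\cite{deBE}. Thanks to Menger's notion of betweenness~\cite{Menger}, its statement makes sense in any metric space $(X,\rho)$. For distinct points $u,v,w$, we say that $w$ is \emph{between} $u$ and $v$ if
\[
\rho(u,v)=\rho(u,w)+\rho(w,v).
\]
Three distinct points are \emph{collinear} if one of them is between the other two. The \emph{line} $\ol{uv}$ \emph{induced} by two distinct points $u,v$ is the set formed by $u$, $v$, and all points of $X$ collinear with them. It is \emph{universal} if it equals $X$. Chen and Chv\'atal~\cite{CC} raised the following question.

\begin{quote}
\emph{Must a metric space with $n\geq 2$ points and no universal line have at least $n$ distinct lines?}
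\end{quote}

Partial results are collected in Chv\'atal's survey~\cite{Survey}. For general metric spaces, Aboulker, Chen, Huzhang, Kapadia, and Supko~\cite{ACHKS} found $\Omega(\sqrt n)$ lines, and Huang~\cite{Huang} raised this to $\Omega(n^{2/3})$.

Our subject is the plane with the $L_1$ metric, in which the distance from $(x_1,y_1)$ to $(x_2,y_2)$ is $|x_1-x_2|+|y_1-y_2|$. Here Kantor and Patk\'os~\cite{KP} obtained $n$ lines when no two points share a coordinate, and $n/37$ lines in general. Kantor then improved the general bound as follows.

\begin{theorem}[Kantor~\cite{Kantor}]\label{main}
Every set $X$ of $n\geq 2$ points in the plane with the $L_1$ metric has a universal line or induces at least $\lceil n/2\rceil$ lines.
\end{theorem}

The only earlier proof known to us is the original one, which takes eleven lemmas. It represents lines by \emph{arrows}, that is, by ordered pairs of points inducing them, and counts degrees in the resulting graph. Most of the work goes into compensating for isolated vertices and for lines that are represented twice.

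We select an arrow for each \emph{point} instead, so that there are exactly $n$ arrows from the start. An arrow leads into one of the four quadrants of its starting point, and arrows with the same direction turn out to induce different lines. Consequently, three arrows can share a line only if they run along the diagonals of one rectangle, and a look around that rectangle excludes this.

Besides the language of arrows, two ideas come from~\cite{Kantor}. Our rule for ordinary points and the first case of Lemma~\ref{direction} are adapted from Lemma~2 of that paper, and the observation that leads to the rectangle is its Lemma~10. What shortens the proof is that we apply the first idea in all four directions. This leaves at most two exceptional points, which are handled by an extremal choice, and it reduces the study of rectangles to Lemma~\ref{rectangle}. Everything we use is proved below.

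From now on, $X$ is a set of $n\geq 2$ points in the $L_1$ plane with no universal line, and a \emph{point} means a point of $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Increasing and decreasing pairs, one arrow from each point}

Write $x(p)$ and $y(p)$ for the coordinates of $p$. As in~\cite{KP,Kantor}, a pair $\{p,q\}$ of distinct points is \emph{increasing} if the product $(x(p)-x(q))(y(p)-y(q))$ is positive, and \emph{decreasing} if it is negative. The pair is \emph{horizontal} if $y(p)=y(q)$, and \emph{vertical} if $x(p)=x(q)$. We put $p\leq q$ when $x(p)\leq x(q)$ and $y(p)\leq y(q)$. Thus two points are comparable exactly when they do not form a decreasing pair.

Let $Q_1(a),\dots,Q_4(a)$ be the sets of points in the four open quadrants of $a$: upper right, upper left, lower left, and lower right, in this order. Then
\[
I(a)=Q_1(a)\cup Q_3(a)\qquad\text{and}\qquad D(a)=Q_2(a)\cup Q_4(a)
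\]
consist of the points that form an increasing, respectively decreasing, pair with $a$. We begin with some elementary facts; parts (a) and (b) are already used in~\cite{KP}.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}[(a)]
\item If $\{a,b\}$ is increasing, then $\ol{ab}=X\setminus(D(a)\cup D(b))$. If it is decreasing, then $\ol{ab}=X\setminus(I(a)\cup I(b))$.
\item If $\{a,b\}$ is horizontal, then some point $w$ has $x(w)$ strictly between $x(a)$ and $x(b)$, and $y(w)\neq y(a)$. The same holds for vertical pairs, with $x$ and $y$ exchanged.
\item At most one point $a$ has $D(a)=\emptyset$, at most one has $I(a)=\emptyset$, and none has both.
\end{enumerate}
\end{lemma}

\begin{proof}
In the $L_1$ metric, three points are collinear if and only if they can be listed so that both coordinates are weakly monotone. They can be listed with both coordinates nondecreasing exactly when they contain no decreasing pair, and with $x$ nondecreasing and $y$ nonincreasing exactly when they contain no increasing pair. So \emph{a triple is non-collinear if and only if it contains both an increasing and a decreasing pair}. This gives~(a).

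Now let $a\neq b$ be any two points, and take $w\notin\ol{ab}$. If $\{a,b\}$ is horizontal or vertical, then one of $\{a,w\}$, $\{b,w\}$ is increasing and the other is decreasing, which gives~(b). In all cases, the decreasing pair in $\{a,b,w\}$ contains $a$ or $b$, so does the increasing pair, and at least one of the two pairs contains $a$. This gives~(c).
\end{proof}

A \emph{symmetry} is one of the eight maps $(x,y)\mapsto(\pm x,\pm y)$ and $(x,y)\mapsto(\pm y,\pm x)$. Symmetries are isometries, so they preserve lines.

Call a point $a$ \emph{special} if $I(a)$ or $D(a)$ is empty, and \emph{ordinary} otherwise. By Lemma~\ref{basic}(c), at most two points are special. For each point $a$ we now fix one \emph{arrow} $(a,b)$, making any free choices arbitrarily.

\begin{itemize}
\item If $a$ is special, choose $b\in I(a)\cup D(a)$ so that $\ol{ab}$ has as many points as possible.

\item If $a$ is ordinary, then it has two adjacent nonempty quadrants. Apply a symmetry that turns them into $Q_2(a)$ and $Q_3(a)$. Among the points strictly to the left of $a$, let $z$ be a rightmost one. Lemma~\ref{basic}(b) shows that $y(z)\neq y(a)$, so after reflecting in the $x$-axis if necessary, we have $z\in Q_2(a)$. Choose $b$ to be a highest point of $Q_3(a)$.
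\end{itemize}

In the second case we call $z$ the \emph{witness} of $a$, and we refer to the transformed picture as the \emph{standard position} for $a$ (see Figure~\ref{fig}). The choice of $z$ means that, in standard position,
\begin{equation}\label{witness}
\text{every point $p\leq a$ with $x(p)<x(a)$ satisfies $p\leq z$.}
\end{equation}
Once $b$ has been chosen, we return $X$ to its original position. The \emph{direction} of the arrow $(a,b)$ is the index $i$ with $b\in Q_i(a)$, and the arrow \emph{induces} the line $\ol{ab}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\fill[gray!25] (-0.7,-2.2) rectangle (0,1.4);
\fill[gray!25] (-3.2,-1.1) rectangle (0,0);
\draw[dotted] (-3.2,0)--(1.2,0);
\draw[dotted] (0,-2.2)--(0,1.4);
\fill (0,0) circle (2pt) node[above right] {$a$};
\fill (-0.7,0.8) circle (2pt) node[left] {$z$};
\fill (-2,-1.1) circle (2pt) node[below left] {$b$};
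\end{scope}
\begin{scope}[xshift=6.5cm]
\fill[gray!25] (-3.2,-1.1) rectangle (-2,0);
\draw[dotted] (-3.2,0)--(1.5,0);
\draw[dotted] (-3.2,-1.1)--(1.5,-1.1);
\draw[dotted] (0,-2.2)--(0,1.4);
\draw[dotted] (-2,-2.2)--(-2,1.4);
\draw (-2,-1.1) rectangle (0,0);
\fill (0,0) circle (2pt) node[above right] {$a$};
\fill (-2,-1.1) circle (2pt) node[below left] {$b$};
\fill (-2,0) circle (2pt);
\fill (0,-1.1) circle (2pt);
\fill (-0.7,0.8) circle (2pt) node[left] {$z$};
\fill (0.7,-0.55) circle (2pt) node[right] {$w$};
\end{scope}
\end{tikzpicture}
\caption{An ordinary point $a$ in standard position (left), and the same position in Lemma~\ref{rectangle} (right). The open shaded regions contain no points.}
\label{fig}
\end{figure}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{When do arrows induce the same line?}

\begin{lemma}\label{direction}
Distinct arrows with the same direction induce distinct lines.
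\end{lemma}

\begin{proof}
Suppose that the arrows $(a,b)$ and $(a',b')$, where $a\neq a'$, have the same direction and induce the same line $L$. By symmetry, let $b\in Q_3(a)$ and $b'\in Q_3(a')$. By Lemma~\ref{basic}(a),
\[
X\setminus L=D(a)\cup D(b)=D(a')\cup D(b').
\]
Since $a'\in L$, the points $a$ and $a'$ are comparable, say $a'\leq a$. If one of them is ordinary, we are free to use its standard position: the symmetry that leads there preserves the third quadrant, so it is the identity or the exchange of $x$ and $y$, and neither affects our assumptions.

\medskip
\noindent\emph{Case 1: $a$ is ordinary.} Use the standard position for $a$. A point $p\geq a'$ is comparable with both $a'$ and $b'$, so it lies on $L$. Hence no point $p\in D(a)$ satisfies $p\geq a'$. In particular the witness of $a$ does not, and \eqref{witness} forces $x(a')=x(a)$.

Lemma~\ref{basic}(b) now gives a point $w$ with $y(a')<y(w)<y(a)$ and $x(w)\neq x(a)$. If $w$ were to the right of $a$, we would have $w\in D(a)$ and $w\geq a'$. So $w\in Q_3(a)$, and the choice of $b$ yields $y(b)\geq y(w)>y(a')$. But then $b\in D(a')$, although $b\in L$.

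\medskip
\noindent\emph{Case 2: $a$ is special.} As $b\in I(a)$, we have $D(a)=\emptyset$. Then $D(a')\neq\emptyset$ by Lemma~\ref{basic}(c), and $b'\in I(a')$, so $a'$ is ordinary. Use the standard position for $a'$, and let $z'$ be its witness. Since $b'\in Q_3(a')\subseteq Q_3(a)$, we have
\[
\ol{ab'}=X\setminus D(b')\supseteq L.
\]
The point $z'$ lies on $\ol{ab'}$, because $b'\leq z'$ by~\eqref{witness}. It does not lie on $L$, because $z'\in D(a')$. So $\ol{ab'}$ is larger than $\ol{ab}$, contrary to the choice of $b$.
\end{proof}

\begin{lemma}\label{rectangle}
If all four corners of an axis-parallel rectangle belong to $X$, then at most two arrows run along its diagonals.
\end{lemma}

\begin{proof}
The \emph{upper arm} of the rectangle $[x_1,x_2]\times[y_1,y_2]$ is the set of points in $(x_1,x_2)\times(y_2,\infty)$. The \emph{lower}, \emph{left}, and \emph{right} arms are defined likewise, so that two arms meet at each corner. Consider an arrow $(a,b)$ along a diagonal.

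If $a$ is special, assume by symmetry that it is the top right corner. Then $D(a)=\emptyset$, so \emph{both arms at $a$ are empty}.

If $a$ is ordinary, use its standard position, in which $a$ is the top right corner and $b$ is a highest point of $Q_3(a)$. By the choice of $b$, the left arm is empty. Lemma~\ref{basic}(b), applied to the right side of the rectangle, gives a point $w$ with $y(b)<y(w)<y(a)$ and $x(w)\neq x(a)$. This point cannot be in $Q_3(a)$, so it is in the right arm. Applied to the top side, Lemma~\ref{basic}(b) shows that the witness $z$ has $x(z)>x(b)$, so $z$ is in the upper arm. Thus \emph{both arms at $a$ are nonempty, and some other arm is empty}.

Suppose that three corners send their arrows along the diagonals. At each of them, the two arms are both empty or both nonempty. Going around the rectangle, we see that the four arms are all empty or all nonempty. So none of the three corners is ordinary. This is impossible, as at most two points are special.
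\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting arrows---at most two for each line}

\begin{proof}[Proof of Theorem~\ref{main}]
There are $n$ arrows, so it suffices to show that each line $L$ is induced by at most two of them. If the arrows inducing $L$ are all increasing or all decreasing, then only two directions are available to them, and we are done by Lemma~\ref{direction}.

Otherwise, let $(a,b)$ be any increasing arrow and $(c,d)$ any decreasing arrow inducing $L$. All of $a,b,c,d$ lie on $L$, so by Lemma~\ref{basic}(a), neither $c$ nor $d$ forms an increasing or a decreasing pair with $a$ or $b$. Hence each of $c,d$ shares a coordinate with $a$ and a coordinate with $b$. In other words, $\{a,b\}$ and $\{c,d\}$ are the two diagonals of an axis-parallel rectangle. Either diagonal determines the other, so every arrow inducing $L$ runs along a diagonal of this one rectangle. By Lemma~\ref{rectangle}, there are at most two such arrows.
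\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $L_\infty$ metric}

As observed in~\cite{KP,Kantor}, results on lines in the $L_1$ plane carry over to the $L_\infty$ plane. Indeed, the identity $\max(|s|,|t|)=\frac12|s+t|+\frac12|s-t|$ shows that the map $(x,y)\mapsto\bigl(\frac{x+y}{2},\frac{x-y}{2}\bigr)$ is an isometry from the latter to the former. So we also recover the second theorem of~\cite{Kantor}.

\begin{theorem}[Kantor~\cite{Kantor}]
Every set of $n\geq2$ points in the plane with the $L_\infty$ metric has a universal line or induces at least $\lceil n/2\rceil$ lines.
\end{theorem}

\end{document}
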